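# Fastest One-Way Spin-Spin Interaction Mediated by Chiral Phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiral phonons have been proposed as carriers of a non-Hermitian interaction in which one spin acts on another without back-action. Here we determine how strong such an interaction can be, for any static phonon environment with single-phonon coupling $g$. We obtain the largest possible one-way transfer amplitude at every time. In particular, complete transfer takes at least $\pi/g$, twice the Mandelstam-Tamm time. We then construct a passive network of chiral phonon modes that reaches this limit for arbitrarily many spins. Its backward coupling vanishes, and it moves a spin excitation by one site in each interval $\pi/g$. With $2n-1$ resonators per spin, the error of one hop is below $1.2/n^2$. One resonator per spin already transfers 90%, whereas the original proposal is limited to 54%.

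**Introduction.** A one-way interaction is the extreme form of non-Hermitian coupling and the basis of cascaded quantum systems [1,2]. Xu *et al.* [3] proposed to generate it between localized spins by exchanging chiral phonons. For a spin-phonon coupling $g$ and a detuning $\Delta\gg g$, they obtained a cascaded master equation with forward rate $\gamma=2g^2/\Delta$ and estimated a backward rate $\gamma'\sim10^{-4}\gamma$. In that equation an excitation reaches the next spin with amplitude $2\gamma te^{-\gamma t}$. The transfer is therefore slow compared with $g$, and its probability never exceeds $4/e^2\approx0.54$.

Related work has improved the directionality or the efficiency. Directional spin-phonon coupling has been predicted for surface acoustic waves [4]. Time-dependent couplings allow complete transfer [5], also through chiral magnons [6]. Without modulation, efficient transfer can be obtained with auxiliary resonators [7], engineered dispersion [8] or giant atoms [9]. The last scheme becomes perfect in the limit of continuous coupling. To our knowledge, however, the fastest one-way transfer compatible with a given $g$ has not been determined. Known speed limits [10,11] do not include the condition of vanishing back-action.

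In this work, we solve this problem and give a network that attains the optimal time (Table I). We first show how to lock phonon momentum to angular momentum by geometry. We then derive the limit, construct the network and discuss its experimental requirements. Detailed proofs are in the Supplementary Information (SI) below. We use $\hbar=1$ and the rotating-wave approximation.

**Chiral Phonons.** The locking in Ref. [3] relies on a 20% difference between the velocities of the two transverse acoustic branches. These velocities must coincide at long wavelength, since the splitting starts at order $k^2$ or higher [12]. We therefore use a locking that does not depend on this splitting.

Consider a resonator with two degenerate modes $\mathbf a=(a_x,a_y)$, as enforced by a threefold axis. The combinations $a_\pm=(a_x\mp ia_y)/\sqrt2$ are chiral phonons with angular momentum $L=\pm1$. We attach the resonator weakly to a parallel single-mode acoustic waveguide with absorbing ends. There are three contacts, at positions $s\lambda/4$ with $s=-1,0,1$, where $\lambda$ is the guided wavelength. Contact $s$ couples the waveguide to $w_s\,\mathbf e_s\cdot\mathbf a$, with

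$$\mathbf e_s=\left(\cos\tfrac{s\pi}{2},\ \sin\tfrac{s\pi}{2}\right),\qquad w_0=1,\quad w_{\pm1}=\tfrac12 .$$

The contacts thus trace half a turn of a screw. This arrangement adapts the interference couplers of Ref. [13].

We treat the contacts in the usual narrow-band approximation, with all linewidths and detunings much smaller than the phonon frequency. The amplitudes radiated to the right and to the left are proportional to

$$\sum_s w_se^{\mp is\pi/2}\,\mathbf e_s\cdot\mathbf a=\sqrt2\,a_\pm .\tag{1}$$

The self-energy induced by the waveguide is proportional to $-i$ times

$$\sum_{s,s'}w_sw_{s'}e^{i\pi|s-s'|/2}\,\mathbf e_s\mathbf e_{s'}^{T}=\begin{pmatrix}1&0\\0&1\end{pmatrix}.\tag{2}$$

Hence $L=+1$ couples only to right-moving phonons and $L=-1$ only to left-moving ones. There is no frequency shift and no mixing of the two sectors. Equation (2) also applies between different resonators attached at the same three positions, so these share one decay channel in each sector. All couplings are real, so the mechanical structure respects time reversal.

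**Chiral Spin-Phonon Interactions.** Let $S^\pm$ be the ladder operators of one resonant spin transition. For a spin on the resonator axis, angular momentum conservation leaves the coupling $g(S^+a_++S^-a_+^\dagger)$ [3]. The spin then communicates only with right-moving phonons.

To find a limit that applies to every static design, we consider the general Hamiltonian

$$H=\sum_j\delta_jS_j^+S_j^-+H_{\rm ph}+\sum_jg_j\left(S_j^+a_j+S_j^-a_j^\dagger\right),\qquad 0\le g_j\le g.\tag{3}$$

Here $H_{\rm ph}$ is any time-independent, number-conserving phonon Hamiltonian, including waveguides and loss reservoirs. The normalized modes $a_j$ need not be orthogonal or be eigenmodes. If spin $j$ couples to several eigenmodes with strengths $g_{jk}$, then $g_j^2=\sum_k|g_{jk}|^2$.

Let $|j\rangle$ be the state with only spin $j$ excited and no phonons. The only property of Eq. (3) that we need is

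$$\|(H-\delta_j)|j\rangle\|\le g.\tag{4}$$

**Limit on One-Way Spin-Spin Interactions.** If spin B has no influence on spin A, an excitation placed on B never appears on A:

$$\langle A|e^{-iHs}|B\rangle=0\quad\text{for all }s\ge0.\tag{5}$$

Our first result is that Eqs. (4) and (5) imply

$$\boxed{\ \left|\langle B|e^{-iHt}|A\rangle\right|\le F(gt)\ }\tag{6}$$

for all $t>0$. Here $F(\theta)=1$ for $\theta\ge\pi$, and

$$F(\theta)=\min_{\mu>0}\frac{\theta^2+\mu^2}{p(\mu)^2+\mu^2}<1\qquad(0<\theta<\pi).\tag{7}$$

The function $p(\mu)$ is the unique root in $(0,\pi)$ of

$$p\tan\frac p2-q\coth\frac q2=2\mu,\qquad q=\sqrt{p^2+2\mu^2}.\tag{8}$$

For every $t$, some Hamiltonian of the form (3) satisfies Eq. (5) and gives equality in Eq. (6). No Markov or weak-coupling approximation is made.

The proof is in SI Section A, and its idea is as follows. Equation (5) allows the dynamics to be represented as a translation along a line, with A a wave packet on the negative half-line and B one on the positive half-line. Complete transfer in time $t$ confines both packets to intervals of length $t$. Such a packet has an energy spread of at least $\pi/t$, with equality for a half-period of a sine. This last step is Wirtinger's inequality, which also underlies Bohman's extremal problem [14]. Complete one-way transfer thus requires

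$$t\ge\tau\equiv\pi/g.\tag{9}$$

At short times, $F(\theta)\simeq\theta^2/p_0^2$, where $p_0\approx1.875$ solves $\tan(p_0/2)\tanh(p_0/2)=1$.

Equation (6) also limits the non-Hermitian rate of Ref. [3]. For $\mu=3/2$, Eq. (8) gives $p>2.42$, so $F(\theta)\le(\theta^2+2.25)/8.1$. Any one-way device that reproduces the peak amplitude $2/e$ at $t=1/\gamma$ must therefore have $\gamma<0.52\,g$.

**Non-Hermitian Spin-Spin Interactions at the Limit.** We now place $N$ identical nodes along the waveguide. In node $j$, the spin sits in a resonator whose $L=+1$ mode $a_{j0}$ is resonant with it. The node also contains $2n-2$ spin-free resonators, attached at the same three positions. Their $L=+1$ modes $a_{jm}$ have detunings $mg$, with $m=\pm3,\pm5,\dots,\pm(2n-1)$. The node Hamiltonian and its coupling to the waveguide are

$$H_j=g\left(S_j^+a_{j0}+S_j^-a_{j0}^\dagger\right)+\sum_mmg\,a_{jm}^\dagger a_{jm},$$

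$$z_j=\sqrt{2\kappa}\,a_{j0}+\sqrt\kappa\sum_ma_{jm},\qquad\kappa=\frac{4g}{\pi}.\tag{10}$$

By Eqs. (1) and (2), the nodes form a cascade [1]. For vacuum input,

$$\dot\rho=-i\left(H_{\rm NH}\rho-\rho H_{\rm NH}^\dagger\right)+Z\rho Z^\dagger,\qquad Z=\sum_jz_j,$$

$$H_{\rm NH}=\sum_j\left(H_j-\tfrac i2z_j^\dagger z_j\right)-i\sum_{j>l}z_j^\dagger z_l.\tag{11}$$

Propagation phases have been absorbed into the node operators. The travel time between nodes, which simply adds to each hop, is omitted. Tracing out the nodes $j>l$ leaves the same equation for the first $l$ nodes. The interaction is therefore strictly one-way for all spin states, and the resonators have not been adiabatically eliminated.

The choice (10) makes each node a frequency comb. The spin and its resonator form dressed states $|{\pm1}\rangle=(|a_0\rangle\pm|S\rangle)/\sqrt2$ at detunings $\pm g$, each with waveguide coupling $\sqrt\kappa$. They supply the two teeth missing from the spin-free modes. For one excitation, with $m$ now running over all odd integers $|m|\le2n-1$,

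$$\dot c_m=-img\,c_m-\tfrac{\sqrt\kappa}{2}(b_{\rm in}+b_{\rm out}),\qquad b_{\rm out}=b_{\rm in}+\sqrt\kappa\sum_mc_m.\tag{12}$$

The spin amplitude is $(c_1-c_{-1})/\sqrt2$. To solve Eq. (12) by Fourier transformation, define

$$K_n=\frac\kappa2\sum_m\frac1{\omega-mg},\qquad T_n=\frac{1-iK_n}{1+iK_n},\qquad\phi_n=\frac{g\sqrt{2\kappa}}{(\omega^2-g^2)(1+iK_n)}.\tag{13}$$

A node transmits an incoming wave as $b_{\rm out}=T_nb_{\rm in}$, while its spin acquires the amplitude $-i\phi_nb_{\rm in}$. An initially excited spin emits $b_{\rm out}=i\phi_n$. Since $\phi_n^2=|\phi_n|^2T_n$, the amplitude for moving $j\ge1$ sites downstream is

$$C_j(t)=\int\frac{d\omega}{2\pi}\,|\phi_n(\omega)|^2\,T_n(\omega)^j\,e^{-i\omega t}.\tag{14}$$

For $n\to\infty$, the partial-fraction expansion of the tangent gives $K_\infty=-\tan(\omega\tau/2)$, and hence $T_\infty=e^{i\omega\tau}$. The node is then a pure delay. This matching condition is familiar from comb quantum memories [15], and the new element is that the spin's vacuum Rabi doublet is part of the comb.

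The emitted pulse becomes $-i\sqrt{2/\tau}\,\sin gt$ for $0\le t\le\tau$ and vanishes afterwards. This is precisely the extremal packet of Eq. (9). Equation (14) reduces to its autocorrelation,

$$C_j(t)=c(t-jτ),\qquad c(t)=\begin{cases}\left(1-\frac{|t|}{\tau}\right)\cos gt+\frac1\pi\sin g|t|,&|t|\le\tau,\\[2pt]0,&|t|>\tau.\end{cases}\tag{15}$$

Thus $C_j(j\tau)=1$. **The excitation visits every spin with unit probability, and each hop takes the shortest time allowed by Eq. (6).** The same network shifts an arbitrary entangled state stored on every second spin by one site per time $\tau$ (SI Section C).

Finite nodes approach this behavior with a controlled error. In SI Section B we prove that, for all $n$ and $j$,

$$1-|C_j(j\tau)|^2\le\frac{1.2\,j^2}{n^2}.\tag{16}$$

For fixed $j$ and large $n$, the error is asymptotic to $3j^2/(2\pi^2n^2)\approx0.15\,j^2/n^2$.

**Table I.** Transfer between neighboring spins at equal coupling $g$. The first row takes the master equation of Ref. [3] at face value.

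| Scheme | Backward coupling | Probability | Time |
|---|---|---|---|
| Ref. [3], $\Delta=10g$ | $\gamma'/\gamma\sim10^{-4}$ | $0.54$ | $5/g$ |
| Eq. (10), one resonator | $0$ | $0.90$ | $2.88/g$ |
| Eq. (10), $2n-1$ resonators | $0$ | $\ge1-1.2/n^2$ | $\pi/g$ |
| Eq. (10), $n\to\infty$ | $0$ | $1$ | $\pi/g$ |
| Any static one-way device | $0$ | $\le F(gt)^2$ | $t$ |

**Experimental Realizations.** Frequency errors, intrinsic damping and splitting of the $L=\pm1$ doublets add a term $V$ to the single-excitation Hamiltonian. Both the ideal and the perturbed evolutions are contractions. Duhamel's formula then shows that every amplitude changes by at most $\|V\|t$, independently of $n$ and $N$. Perturbations within a node that conserve $L$ preserve the cascade, so they generate no back-action.

For $g/2\pi=1$ kHz, the scale estimated for electron spins in quartz [3], one hop takes $0.5$ ms. The central resonator needs a linewidth of $2.5$ kHz, and the others lie at $\pm3,\pm5,\dots$ kHz. Frequency errors of 10 Hz change the amplitude by at most about $0.03$. This is a demanding tolerance, and the spin coherence time must also be much longer than $\tau$.

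Larger couplings relax these conditions. For silicon-vacancy centers in a diamond resonator, Ref. [16] reports a simulated coupling $g/2\pi=1.65$ MHz and a measured mechanical linewidth of 13 kHz. These values would give $\tau=0.30\ \mu$s and an intrinsic loss of at most 2.5% per hop. They refer to a different mode geometry and only indicate the available scale. We have specified the network within coupled-mode theory, and a finite-element design remains to be made.

**Discussions.** The limit does not rely on perfect isolation. As the backward amplitude tends to zero, the largest forward amplitude tends to $F(gt)$ (SI Section A).

Time-dependent control would gain little. Suppose that the spins couple to orthogonal modes, with arbitrary modulation and $g_j(t)\le g$. By Bessel's inequality, the moduli $x_1,x_3$ of the two spin amplitudes obey $\dot x_1^2+\dot x_3^2\le g^2x_2^2$, where $x_2^2=1-x_1^2-x_3^2$. We can therefore write

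$$\dot x_1=-u_1x_2,\qquad\dot x_2=u_1x_1-u_2x_3,\qquad\dot x_3=u_2x_2,\qquad u_1^2+u_2^2\le g^2.$$

For this system, a path from $(1,0,0)$ to $(0,0,1)$ requires $\int(u_1^2+u_2^2)^{1/2}dt\ge\sqrt3\pi/2$ [17]. Our static network is thus within a factor $2/\sqrt3\approx1.15$ of every such protocol, whether reciprocal or not.

In summary, we found the maximal one-way transfer amplitude between two spins for a given spin-phonon coupling. Chiral phonon combs reach the resulting minimum transfer time and extend it to lossless transport along a spin array. They offer a setting for non-Hermitian many-spin dynamics at the full scale of the single-phonon coupling.

## Supplementary Information

### Section A. Proof of the limit

*Translation representation.* We use the following theorem [18]. Let $U(s)$ be a strongly continuous unitary group and $D$ a closed subspace. Suppose that $U(s)D\subset D$ for $s\ge0$, that $\bigcap_sU(s)D=\{0\}$, and that $\bigcup_sU(s)D$ is dense. Then the Hilbert space is unitarily equivalent to a vector-valued $L^2(\mathbb R)$, with $U(s)$ the right translation by $s$ and $D$ the functions supported on $y\ge0$.

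Take $U(s)=e^{-iHs}$, and let $D$ be the closed span of $U(s)|B\rangle$ for $s\ge0$. Equation (5) says that $|A\rangle\perp D$. The subspaces $R=\bigcap_sU(s)D$ and $M=\overline{\bigcup_sU(s)D}$ are invariant under the whole group. The theorem applies to $D\ominus R$ inside $M\ominus R$.

Since $|A\rangle\perp R$ and $|B\rangle\in M$, only their projections onto $M\ominus R$ contribute to $\langle B|U(t)|A\rangle$. These projections are functions $\alpha(y)$ and $\beta(y)$, supported on $y\le0$ and $y\ge0$ respectively.

The projection commutes with $H$, which acts as $-i\partial_y$. Equation (4) therefore gives $\|(e^{-i\delta_Ay}\alpha)'\|\le g$, and similarly for $\beta$. In particular, both functions are continuous and vanish at zero.

Set $f(y)=\sqrt t\,|\alpha(-ty)|$, $h(y)=\sqrt t\,|\beta(ty)|$ and $\theta=gt$. Taking the pointwise norm does not increase the norm of the derivative. Hence $f,h\in H_0^1(0,\infty)$, with

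$$\|f\|,\|h\|\le1,\qquad\|f'\|,\|h'\|\le\theta,\qquad|\langle B|U(t)|A\rangle|\le\int_0^1h(y)f(1-y)\,dy.\tag{A1}$$

*The root of Eq. (8).* Fix $\mu>0$. The left side of Eq. (8) is negative as $p\to0$ and diverges as $p\to\pi$. The derivative of $p\tan(p/2)$ is at least $p$. The expansion

$$\eta\coth\eta=1+\sum_{k\ge1}\frac{2\eta^2}{\eta^2+k^2\pi^2}$$

gives $(\eta\coth\eta)'\le2\eta/3$, so the $p$-derivative of $q\coth(q/2)$ is at most $p/3$. The root is therefore unique and continuous in $\mu$. It tends to $p_0$ as $\mu\to0$ and to $\pi$ as $\mu\to\infty$.

*Upper bound.* Let $\Lambda=p^2+\mu^2$ and define

$$u(y)=\begin{cases}\dfrac{\cos p(y-\frac12)}{\cos(p/2)}+\dfrac{\sinh q(y-\frac12)}{\sinh(q/2)},&0\le y\le1,\\[8pt]2e^{-\mu(y-1)},&y\ge1.\end{cases}$$

Then $u(0)=0$ and $u>0$ for $y>0$. Equation (8) makes $u'$ continuous at $y=1$. Since $q^2-\mu^2=\Lambda$, differentiation gives

$$-u''+\mu^2u=\Lambda\,u(1-y)\,\mathbb 1_{y<1}.\tag{A2}$$

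Put $W(y)=u(1-y)/u(y)$ on $(0,1)$. For smooth $f$ with compact support in $(0,\infty)$, integration by parts yields

$$\|f'\|^2+\mu^2\|f\|^2-\Lambda\int_0^1Wf^2\,dy=\int_0^\infty u^2\left[(f/u)'\right]^2dy\ge0.$$

The inequality extends to $H_0^1$ by density and Fatou's lemma. Because $W(y)W(1-y)=1$, the Cauchy-Schwarz inequality gives

$$\int_0^1h(y)f(1-y)\,dy\le\left(\int_0^1Wh^2\int_0^1Wf^2\right)^{1/2}\le\frac{\theta^2+\mu^2}{\Lambda}.\tag{A3}$$

This holds for every $\mu$, which proves Eq. (6). If $\theta<\pi$, a large $\mu$ gives $p>\theta$, so $F(\theta)<1$. As $\theta\to0$, the minimizing $\mu$ must tend to zero, which gives $F\simeq\theta^2/p_0^2$.

*Sharpness.* The ratio $r(\mu)=\|u'\|/\|u\|$ is continuous.

- As $\mu\to0$, the norm $\|u'\|$ stays bounded while $\|u\|^2\ge2/\mu$. Hence $r\to0$.
- As $\mu\to\infty$, the function $u\cos(p/2)$ converges in $L^2$ to $\sin(\pi y)\mathbb 1_{y<1}$. Lower semicontinuity of the derivative norm gives $\liminf r\ge\pi$.

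For each $\theta<\pi$ there is thus a $\mu$ with $r(\mu)=\theta$. Multiplying Eq. (A2) by $u$ and integrating shows that $f=h=u/\|u\|$ gives equality in Eq. (A3). This also shows that the minimum in Eq. (7) is attained.

To realize this case, take $H=-i\partial_y$ on $L^2(\mathbb R)$. Choose $|A\rangle=t^{-1/2}f(-y/t)$ and $|B\rangle=t^{-1/2}f(y/t)$, each extended by zero. These real functions have disjoint supports, so all four matrix elements of $H$ between them vanish. Moreover $\|H|A\rangle\|=\|H|B\rangle\|=g$. Identifying their orthogonal complement with the one-phonon space gives a model of the form (3). It satisfies Eq. (5) and saturates Eq. (6). For $\theta\ge\pi$, use two half-sines of length $\tau$ separated by a gap $t-\tau$.

*Stability.* Take $\delta_A=\delta_B=0$, and consider a sequence of devices whose backward amplitudes tend to zero at every $s\ge0$. The $2\times2$ matrix spectral measures of $|A\rangle,|B\rangle$ have diagonal second moments at most $g^2$, so they form a tight family. Any subsequence has a further subsequence that converges weakly, and all amplitudes then converge pointwise in time. Multiplication by $\omega$ in the $L^2$ space of the limiting measure satisfies Eqs. (4) and (5). The limit superior of the moduli of the forward amplitudes is therefore at most $F(gt)$.

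### Section B. Finite combs

The comb states are nondegenerate and all couple to the waveguide, so a finite node has no dark state. Any initial node vector $\psi$ is thus emitted with total weight $\|\psi\|^2$. The pulse emitted from $|S\rangle$ starts at zero, and its time derivative is the pulse emitted from $-ig|a_0\rangle$. Parseval's identity gives

$$\int\frac{d\omega}{2\pi}|\phi_n|^2=1,\qquad\int\frac{d\omega}{2\pi}\,\omega^2|\phi_n|^2=g^2.\tag{B1}$$

The half-sine obeys the same identities.

Write $w=\omega/g$. For $|w|<2n$, convexity bounds each term of the omitted tail by its average over an interval of length two:

$$|K_n-K_\infty|=\frac{4|w|}{\pi}\sum_{m=2n+1,\,2n+3,\dots}\frac1{m^2-w^2}\le\frac{2|w|}{\pi}\int_{2n}^\infty\frac{dx}{x^2-w^2}=\frac2\pi\operatorname{artanh}\frac{|w|}{2n}.$$

We also have

$$|T_n-T_\infty|=\frac{2|K_n-K_\infty|}{\sqrt{(1+K_n^2)(1+K_\infty^2)}}\le2\min\left(1,|K_n-K_\infty|\right).\tag{B2}$$

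For $|w|/2n\le\tanh(\pi/2)$ we use the convexity of artanh, and otherwise the bound 2. In both cases

$$|T_n-e^{i\omega\tau}|\le\coth(\pi/2)\,|w|/n.\tag{B3}$$

Since $|T_n|=1$, Eqs. (14), (B1) and (B3) give

$$1-\operatorname{Re}C_j(j\tau)=\frac12\int\frac{d\omega}{2\pi}|\phi_n|^2\left|T_n^j-e^{ij\omega\tau}\right|^2\le\frac{j^2\coth^2(\pi/2)}{2n^2}.\tag{B4}$$

Equation (16) follows from $|C|^2\ge1-2(1-\operatorname{Re}C)$ and $\coth^2(\pi/2)<1.2$.

For the asymptotic error, note that $n(K_n-K_\infty)\to w/\pi$. By Eq. (B2),

$$n^2\left|T_n^j-e^{ij\omega\tau}\right|^2\to\frac{4j^2w^2}{\pi^2}\cos^4\frac{\omega\tau}{2}.$$

After multiplication by $n^2$, the integrand in Eq. (B4) is dominated by a constant times $w^2|\phi_n|^2$. This function converges pointwise, and its integral equals that of its limit. Generalized dominated convergence therefore applies.

Multiplying $\omega\phi_\infty$ by $\cos^2(\omega\tau/2)$ produces three non-overlapping copies of the differentiated pulse, with weights $\frac14,\frac12,\frac14$. The squares of these weights sum to $3/8$, so $n^2[1-\operatorname{Re}C_j(j\tau)]\to3j^2/(4\pi^2)$. Finally, $C_j$ is real because $K_n$ is odd in $\omega$. The error in probability is thus twice this value.

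For $n=1$, the pulse is a damped sine with frequency $\Omega=g\sqrt{1-4/\pi^2}$. Its self-convolution is

$$C_1(t)=\frac{4g^3}{\pi\Omega^3}\,e^{-2gt/\pi}\left(\sin\Omega t-\Omega t\cos\Omega t\right).$$

At $gt=2.88$ this equals $0.950$, giving the probability $0.90$ in Table I.

### Section C. Several excitations

Consider the ideal network, $n=\infty$, and first replace each spin by an oscillator $b_l$. Call the resulting Hamiltonian $H_b$. The spin Hamiltonian is $\Pi H_b\Pi$, where $\Pi$ projects onto occupations of at most one for every $b_l$.

Under $H_b$, excitations evolve independently. One that starts on site $j$ has amplitude $c(t-(l-j)\tau)$ on site $l$. This includes $l=j$, where the survival amplitude is the autocorrelation of the emitted pulse. The amplitude vanishes unless $|t-(l-j)\tau|<\tau$.

If two initial sites differ by at least two, these time windows are disjoint for every $l$. Thus $b_l^2$ annihilates the evolving state at all times, and the state stays in the range of $\Pi$. It therefore also solves the Schrödinger equation of the spins. By linearity, any state stored on every second spin is shifted exactly by $k$ sites at time $k\tau$, provided that the array is long enough.
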